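\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}

\def\Z{{\mathbb Z}}
\def\set#1{\{#1\}}
\def\abs#1{\lvert#1\rvert}

\begin{document}

\title{Group Connectivity: Any Two Groups of Equal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hušek, Mohelníková and Šámal showed by computer that neither of
$\Z_4$-connectivity and $\Z_2^2$-connectivity implies the other. We prove the
same for any two non-isomorphic abelian groups of equal order. In fact, among
the abelian groups of a given order one may prescribe arbitrarily those for
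which a graph is to be group connected, and the graph can be chosen planar.
The proof uses no computer. The same construction shows that, for every fixed
abelian group $\Gamma$ with at least three elements, testing
$\Gamma$-connectivity is $\Pi_2^p$-complete, even for planar graphs.
\end{abstract}

\section{Introduction}

All groups in this paper are finite and abelian, and graphs may have loops and
parallel edges. Given a digraph $G=(V,E)$ and a group $\Gamma$, a mapping
$\varphi\colon E\to\Gamma$ is a \emph{flow} if it obeys Kirchhoff's law: at each
vertex the incoming and the outgoing values have equal sums. A flow that omits
the value $0$ is \emph{nowhere-zero}. For such flows the structure of the group
is irrelevant.

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:tutte}
Whether a digraph has a nowhere-zero $\Gamma$-flow depends on $\Gamma$ only
through $\abs\Gamma$.
\end{theorem}

A flow $\varphi$ \emph{satisfies} an assignment of forbidden values
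$h\colon E\to\Gamma$ if $\varphi(e)\ne h(e)$ for all $e\in E$. Following Jaeger,
Linial, Payan and Tarsi~\cite{JLPT}, we call $G$ \emph{$\Gamma$-connected} if
every $h$ is satisfied by some flow. This property does not depend on the
orientation. For example, a cycle is $\Gamma$-connected exactly when its length
is less than $\abs\Gamma$. Jaeger et al.\ asked whether Theorem~\ref{thm:tutte}
extends to group connectivity. For the smallest pair of groups it does not.

\begin{theorem}[Hušek, Mohelníková and Šámal~\cite{HMS}]\label{thm:hms}
Some $\Z_2^2$-connected graph is not $\Z_4$-connected, and some
$\Z_4$-connected graph is not $\Z_2^2$-connected.
\end{theorem}

The proof in~\cite{HMS} relies on a computer, and its authors asked for one that
does not. Starting from their graphs, Han, Li, Li and Wang~\cite{HLLW} built
3-edge-connected cubic examples. As reported in~\cite[Section~1]{Fu}, there are
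also 3-connected cubic planar examples, and Li, Li and Wang gave a computer-free
construction for the second half of Theorem~\ref{thm:hms}. All these results
concern groups of order four.

There are several related results for other groups. Lai and Mazza~\cite{LM}
found infinitely many examples in which the dual notion, group colorability,
separates two groups of equal order. Fu~\cite{Fu} showed that $\Gamma$ can be
recovered by counting the zero-sum vertex functions on wheels according to the
cuts on which they vanish. Langhede and Thomassen~\cite{LT} compared group
connectivity for groups of different orders.

Our main result is that there is no implication at all between groups of the
same order.

\begin{theorem}\label{main}
Let $k\ge4$ and let $\mathcal S$ be any set of groups of order $k$. There is a
simple planar graph $G$ such that, for every group $\Gamma$, the graph $G$ is
$\Gamma$-connected if and only if $\abs\Gamma>k$ or $\Gamma$ is isomorphic to a
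member of $\mathcal S$.
\end{theorem}

\begin{cor}\label{cor}
For any two non-isomorphic groups $\Gamma$, $\Gamma'$ of equal order there is a
planar graph that is $\Gamma$-connected but not $\Gamma'$-connected.
\end{cor}

The case $k=4$ is a computer-free proof of both halves of Theorem~\ref{thm:hms}.
Our construction uses 2-edge-cuts. Beyond order four this is unavoidable,
because 3-edge-connected graphs are $\Gamma$-connected whenever
$\abs\Gamma\ge6$~\cite{JLPT}. Also, ``planar'' cannot be replaced by
``outerplanar''~\cite[Theorem~C]{Fu}.

The authors of~\cite{HMS} further conjectured that testing group connectivity is
$\Pi_2^p$-complete, as Kráľ~\cite{Kral} had proved for group coloring. Our
construction confirms this for every group for which the problem is not trivial.

\begin{theorem}\label{thm:hard}
For every fixed group $\Gamma$ with $\abs\Gamma\ge3$, it is $\Pi_2^p$-complete
to decide whether a given planar graph is $\Gamma$-connected.
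\end{theorem}

In Section~\ref{sec:results} we derive both theorems from a general statement
about graphs whose edges can be switched on and off. That statement is proved in
Section~\ref{sec:assembly}, using the gadgets of Section~\ref{sec:gadgets}.

\section{Switching networks and results}\label{sec:results}

The idea is to force a single assignment of forbidden values to obstruct many
small networks at once. Each small network imposes one equation or inequality on
certain elements of $\Gamma$, and together they describe the addition table of a
prescribed group.

\begin{dfn}
A \emph{switching network} is a pair $(H,\Phi)$ of the following kind.
\begin{itemize}
\item $H$ is a plane digraph. Its edges are divided into \emph{switches} and
\emph{test edges}, and some of its vertices are \emph{grounded}. All switches
and grounded vertices lie on the outer face. Every vertex is joined to a
grounded vertex by a path of test edges, not necessarily directed.
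\item $\Phi$ is a Boolean formula in conjunctive normal form with nonempty
clauses. It has one variable for each switch, and possibly further variables.
\end{itemize}
A set $O$ of switches is \emph{admissible} if $\Phi$ has a satisfying assignment
in which the true switches are exactly those in $O$.
\end{dfn}

We think of the switches in $O$ as open and of the others as closed.

\begin{dfn}
A \emph{setting} over $\Gamma$ gives each test edge $e$ a value $d(e)\in\Gamma$,
and each switch $s$ a two-element set $X_s\subseteq\Gamma$ and a \emph{leak}
$\lambda(s)\in\Gamma$. For a set $O$ of switches, an \emph{$O$-flow} is a
mapping $\psi\colon E(H)\to\Gamma$ such that
\begin{itemize}
\item $\psi(e)\ne d(e)$ for every test edge $e$,
\item $\psi(s)\in X_s$ for $s\in O$, and $\psi(s)=0$ for all other switches,
\item Kirchhoff's law holds at all vertices that are not grounded, where each
$s\in O$ takes $\psi(s)$ from its tail and delivers $\psi(s)+\lambda(s)$ to its
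head.
\end{itemize}
The setting \emph{blocks} $O$ if there is no $O$-flow.
\end{dfn}

\begin{theorem}\label{thm:switch}
Fix $k\ge3$. From a switching network one can construct in polynomial time a
planar graph $G$ with the following properties.
\begin{enumerate}
\item[(a)] If $\abs\Gamma\ge k$ and $G$ is not $\Gamma$-connected, then some
setting over $\Gamma$ blocks all admissible sets. If moreover $\abs\Gamma>k$,
this setting blocks all sets of switches.
\item[(b)] Let $\abs\Gamma=k$. Suppose that all admissible sets are blocked by a
setting over $\Gamma$ in which every $X_s$ contains $0$ and, if $k=3$, all leaks
are zero. Then $G$ is not $\Gamma$-connected.
\end{enumerate}
\end{theorem}

We apply this only to disjoint unions of the following digraphs. A \emph{core}
has two vertices $M$, $N$ that are not grounded, and these edges:
\begin{itemize}
\item a test edge $e_1$ from $M$ to $N$, and a test edge $e_2$ from $N$ to a
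grounded leaf;
\item switches $b$, $b'$ from $M$ to $N$, drawn on opposite sides of $e_1$;
\item a switch $c$ from $N$ to another grounded leaf;
\item any number of \emph{sources}, which are switches from further grounded
leaves to $M$;
\item any number of \emph{loops} at $N$, which are also switches.
\end{itemize}
All switches and leaves can clearly be drawn on the outer face. Given a setting,
write $d_i=d(e_i)$, and let $\lambda(F)$ be the sum of the leaks over a set $F$
of switches.

\begin{obs}\label{obs:core}
Consider any setting of a core. Let $a$ be a source, $\Lambda$ a set of loops,
and $B$ a nonempty subset of $\set{b,b'}$.
\begin{enumerate}
\item $\set c$ is blocked if and only if $d_1=0$.
\item $B\cup\Lambda$ is blocked if and only if $d_2=\lambda(B\cup\Lambda)$.
Hence $\set b$, $\set{b'}$ and $\set{b,b'}$ are all blocked if and only if
$d_2=\lambda(b)=\lambda(b')=0$.
\item $\set a\cup\Lambda$ is blocked if and only if
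$X_a+\lambda(a)=\set{d_1,\,d_2-\lambda(\Lambda)}$. In particular, this requires
$d_1\ne d_2-\lambda(\Lambda)$.
\item $\set{b,c}$ is not blocked.
\end{enumerate}
\end{obs}

\begin{proof}
Let $\sigma$ be the total amount delivered to $M$ by the open sources, and let
$\mu$ be the total leak of the open switches with head $N$. Kirchhoff's law says
\[
\psi(e_1)=\sigma-\psi(b)-\psi(b'),\qquad \psi(e_2)=\sigma+\mu-\psi(c).
\]
In item~1 we have $\psi(e_1)=0$, while $\psi(e_2)$ can take two values. In
item~2 we have $\psi(e_2)=\mu$, while $\psi(e_1)$ can take at least two values.
In item~3 the value $\sigma$ ranges over the two-element set $X_a+\lambda(a)$
and has to avoid $d_1$ and $d_2-\mu$. In item~4 we choose $\psi(b)$ to suit
$e_1$ and $\psi(c)$ to suit $e_2$.
\end{proof}

\begin{theorem}\label{thm:embed}
For every $k\ge4$ and every group $\Delta$ there is a planar graph $G_\Delta$
with the following properties. It is $\Gamma$-connected whenever $\abs\Gamma>k$.
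If $\abs\Gamma=k$, it is $\Gamma$-connected if and only if $\Gamma$ has no
subgroup isomorphic to $\Delta$.
\end{theorem}

\begin{proof}
Take a core with a source $a_g$ and three loops $p_g,q_g,r_g$ for each nonzero
$g\in\Delta$. Choose $\Phi$ so that the admissible sets are exactly
\begin{gather*}
\set c,\quad\set b,\quad\set{b'},\quad\set{b,b'},\\
\set{a_g,p_g}\quad(g\in\Delta\setminus\set0),\qquad
\set{b,p_f,q_g,r_{f+g}}\quad(f,g\in\Delta),
\end{gather*}
where loops with index $0$ are omitted. (One clause for each unwanted set will
do.) Let $G_\Delta$ be the graph from Theorem~\ref{thm:switch}. Since
$\set{b,c}$ is never blocked, $G_\Delta$ is $\Gamma$-connected for
$\abs\Gamma>k$. From now on let $\abs\Gamma=k$.

Suppose that $\Delta$ is a subgroup of $\Gamma$. Put $d_1=d_2=0$,
$\lambda(p_g)=\lambda(q_g)=g$, $\lambda(r_g)=-g$ and $X_{a_g}=\set{0,-g}$. Let
all other leaks be zero, and let the other sets $X_s$ be any pairs
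containing~$0$. By Observation~\ref{obs:core} all admissible sets are blocked,
so $G_\Delta$ is not $\Gamma$-connected.

Conversely, suppose that $G_\Delta$ is not $\Gamma$-connected, and take a
setting that blocks all admissible sets. The first four sets give
$d_1=d_2=\lambda(b)=0$. Define $P,Q,R\colon\Delta\to\Gamma$ by
$P(g)=\lambda(p_g)$, $Q(g)=\lambda(q_g)$, $R(g)=\lambda(r_g)$ for $g\ne0$, and
$P(0)=Q(0)=R(0)=0$. The sets of the last type give
\[
P(f)+Q(g)+R(f+g)=0\qquad\text{for all }f,g\in\Delta.
\]
Taking $g=0$ and then $f=0$ we get $P=-R=Q$, so $P$ is a homomorphism. Since
$\set{a_g,p_g}$ is blocked, $P(g)\ne0$ for $g\ne0$. Thus $P$ embeds $\Delta$
in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $G_\Delta$ for each isomorphism type $\Delta$ of order $k$ that does not
occur in $\mathcal S$. If $\abs\Gamma\ge3$, two parallel edges can carry any
total amount whatever their forbidden values are. So contracting such a pair, or
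deleting a loop, does not affect $\Gamma$-connectivity for these groups, and we
may assume that each $G_\Delta$ is simple.

Glue these graphs and a cycle of length $k-1$ together at one vertex. The result
is simple and planar, and it is $\Gamma$-connected exactly when all the pieces
are. The cycle excludes exactly the groups of order less than $k$. Among the
remaining groups, $G_\Delta$ excludes exactly those isomorphic to $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in $\Pi_2^p$ is immediate from the definition. We reduce from the
$\Pi_2^p$-complete problem~\cite{Stock,Wrathall} of deciding a sentence
$\forall x_1\dots x_n\,\exists y_1\dots y_m\ \Psi(x,y)$ with $\Psi$ in
conjunctive normal form.

Let $H$ consist of $n$ disjoint cores, each with one source $a$ and no loops. In
a core, call $\set b$, $\set{b'}$, $\set{b,b'}$ the \emph{true states} and
$\set a$, $\set c$ the \emph{false states}. By Observation~\ref{obs:core} no
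setting blocks all five states, as this would need both $d_1=d_2=0$ and
$d_1\ne d_2$. On the other hand, fix $g\ne0$, let all leaks be zero and let all
$X_s=\set{0,g}$. Then $(d_1,d_2)=(0,0)$ blocks all true states, and
$(d_1,d_2)=(0,g)$ blocks both false states.

Obtain $\Phi$ from $\Psi$ by adding, for each $i$, a bounded number of clauses
saying that the open switches of the $i$-th core form a true state if $x_i$ is
true, and a false state otherwise. Let $G$ be the graph from
Theorem~\ref{thm:switch} with $k=\abs\Gamma$. Note that a set of switches is
blocked exactly when its part in some core is blocked.

Suppose the sentence is true. Given any setting, choose an unblocked state in
each core. These states determine $x$, and a suitable $y$ shows that their union
is admissible. Hence $G$ is $\Gamma$-connected.

Suppose instead that $\Psi(x^*,\cdot)$ is unsatisfiable for some $x^*$. In the
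$i$-th core, block the states that disagree with $x_i^*$. Every admissible set
is then blocked, so $G$ is not $\Gamma$-connected.
\end{proof}

\section{Gadgets}\label{sec:gadgets}

Fix $k\ge3$. The digraphs below depend on $k$, but not on the group.

A \emph{gadget} is a digraph that may have grounded vertices and \emph{ports}.
A port is a half-edge entering or leaving a vertex, and it has no forbidden
value. Given $h$, a \emph{solution} assigns values to the edges and ports so
that no edge has its forbidden value and Kirchhoff's law holds at all vertices
that are not grounded. Values on the ports are \emph{feasible} if they extend to
a solution. We use the same letter for a port and its value.

To \emph{join} an out-port to an in-port, delete both and identify their
vertices. The solutions of the result are the combinations of solutions of the
parts that agree on the two ports. A gadget is \emph{flat} if it has a plane
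drawing with all ports and grounded vertices on the outer face.

As in~\cite{JLPT,HMS}, we subdivide an edge to forbid several values on it. For
$j\in\set{2,3}$, a \emph{$j$-edge} is a directed path of length $k-j$; if
$k=j=3$ we use two parallel edges instead. The amounts that can pass through a
$j$-edge form its \emph{list}. For $\abs\Gamma\ge k$ the list has at least
$j+\abs\Gamma-k$ elements. For $\abs\Gamma=k$, every $j$-element set is the list
for a suitable $h$. A 2-edge is also called a \emph{wire}.

\begin{notation}
Throughout this section, statements labelled (a) concern any group with
$\abs\Gamma\ge k$ and any $h$, and statements labelled (b) concern any group
with $\abs\Gamma=k$. When proving (a), we shrink the list of each $j$-edge to
exactly $j$ elements.
\end{notation}

\begin{dfn}
An \emph{$r$-gate} is a flat gadget without grounded vertices, with in-ports
$z$, $u$ and one out-port (which must carry $z+u$), such that:
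\begin{enumerate}
\item[(a)] There are a set $Z\subseteq\Gamma$ with $\abs Z\le r$ and a
\emph{special value} $u^*$ such that every pair $(z,u)\notin Z\times\set{u^*}$
is feasible.
\item[(b)] For every $Z\subseteq\Gamma$ with $\abs Z\le r$ and every $u^*$, some
$h$ makes all pairs in $Z\times\set{u^*}$ infeasible.
\end{enumerate}
\end{dfn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=1.5pt},font=\small]
\node[v] (A) at (0,0) {$A$};    \node[v] (P) at (2,1.2) {$P$};
\node[v] (Q) at (2,-1.2) {$Q$}; \node[v] (R) at (5.5,1.2) {$R$};
\node[v] (C) at (5.5,-1.2) {$C$}; \node[v] (B) at (7.5,0) {$B$};
\draw[->,ultra thick] (A) -- node[above left] {$w$} (P);
\draw[->] (A) -- node[below left] {$z-w$} (Q);
\draw[->] (Q) -- node[right] {$t-w$} (P);
\draw[->] (Q) -- node[below] {$z-t$} (C);
\draw[->,ultra thick] (P) -- node[above] {$t$} (R);
\draw[->,ultra thick] (R) -- node[above right] {$y$} (B);
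\draw[->] (R) -- node[left] {$t-y$} (C);
\draw[->] (B) -- node[below right] {$y+u$} (C);
\draw[->,dashed] (-1.2,0) node[left] {$z$} -- (A);
\draw[->,dashed] (8.7,0) node[right] {$u$} -- (B);
\draw[->,dashed] (C) -- (5.5,-2.2) node[below] {$z+u$};
\end{tikzpicture}
\caption{A 2-gate. Here $AP$ and $RB$ are wires and $PR$ is a 3-edge.}
\label{fig:gate}
\end{figure}

\begin{lemma}\label{lem:gate}
There is a 2-gate.
\end{lemma}

\begin{proof}
Take wires $AP$, $RB$, a 3-edge $PR$, and ordinary edges $AQ$, $QP$, $QC$, $RC$,
$BC$. The port $z$ enters $A$, the port $u$ enters $B$, and the out-port
leaves~$C$. Let $w,t,y$ be the values on $AP,PR,RB$, and let $W,T,Y$ be the
corresponding lists. The remaining values are then as in Figure~\ref{fig:gate}.

(a) For some constants $\alpha,\beta,\gamma$, the edges $AQ$, $QP$, $QC$ impose
the conditions
\[
w\ne z+\alpha,\qquad t\ne w+\beta,\qquad t\ne z+\gamma.
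\]
Let $T(z)$ be the set of $t\in T$ for which some $w\in W$ meets them. If
$z+\alpha\notin W$, then $T(z)=T\setminus\set{z+\gamma}$ has at least two
elements. For the two other values of $z$, write $W=\set{p,q}$ and
$\delta=\gamma-\alpha$. Then
\[
T(p-\alpha)=T\setminus\set{q+\beta,\,p+\delta},\qquad
T(q-\alpha)=T\setminus\set{p+\beta,\,q+\delta}.
\]
Both sets are nonempty. If both are singletons, then the two removed pairs are
two-element subsets of the three-element set $T$, so they intersect. As
$p\ne q$, this forces $\beta=\delta$, and the pairs coincide. Thus
$Z=\set{z:\abs{T(z)}=1}$ has at most two elements, and $T(z)$ is the same set
$\set{t^*}$ for all $z\in Z$.

We need $t\in T(z)$ and $y\in Y$ with $t-y\ne h(RC)$ and $y+u\ne h(BC)$. If
$z\notin Z$, choose $y$ first and then $t$. If $z\in Z$, we fail only when
$Y=\set{t^*-h(RC),\,h(BC)-u}$, which holds for at most one $u$.

(b) We may assume $\abs Z=2$. Pick $t^*\notin Z$, put $W=Z$ and
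$T=Z\cup\set{t^*}$, and forbid $0$ on $AQ$, $QP$, $QC$. If $z\in Z$, then $w$ is
the other element of $Z$, and so $t=t^*$. Take any $Y=\set{y_1,y_2}$ and put
$h(RC)=t^*-y_1$ and $h(BC)=y_2+u^*$. For $z\in Z$ and $u=u^*$, no value is left
for $y$.
\end{proof}

The next gadget passes one piece of information to many places.

\begin{lemma}[Splitter]\label{lem:split}
For every $n\ge2$ there is a flat gadget of size $O(n)$ with an in-port $u$,
out-ports $v_1,\dots,v_n$ and one grounded vertex, in this cyclic order on the
outer face, such that each out-port is at the end of a wire and:
\begin{enumerate}
\item[(a)] There are a special value $u^*$ and two-element sets $L_1,\dots,L_n$
such that every $v\in L_1\times\dots\times L_n$ is feasible with every
$u\ne u^*$, and some $\bar v\in L_1\times\dots\times L_n$ is feasible with
every $u$.
\item[(b)] For every $u^*$ and all nonzero $g_1,\dots,g_n$ there is $h$ such
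that every solution has $v_i\in\set{0,g_i}$ for all $i$, and every solution with
$u=u^*$ has $v_i=g_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=2$. Take the 2-gate, keep only its port $u$, and ground $C$. Add vertices
$X_1,X_2$, ordinary edges $CX_2$ and $X_2X_1$, and a 3-edge $X_1A$. Draw this
path so that it separates $Q$ from the outer face. From each $X_i$ lead a wire
to a new vertex with the out-port $v_i$. If $X_1A$ carries $z$, then the gate
receives $(z,u)$, the edge $X_2X_1$ carries $z+v_1$, and $CX_2$ carries
$z+v_1+v_2$.

(a) Take $Z$ and $u^*$ from the gate, and let $L_1,L_2$ be the lists of the new
wires. If $u\ne u^*$ and $v_1,v_2$ are given, one of the three values available
for $z$ suits both new ordinary edges. To find $\bar v$, choose an available
$z\notin Z$, then $v_1$ to suit $X_2X_1$, and then $v_2$ to suit $CX_2$.

(b) Give the 3-edge a list $\set0\cup Z$ with $0\notin Z$, and let the gate
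exclude $Z\times\set{u^*}$. Give the wires the lists $\set{0,g_i}$, and put
$h(X_2X_1)=0$ and $h(CX_2)=g_1$. Then $u=u^*$ forces in turn $z=0$, $v_1=g_1$
and $v_2=g_2$.

To pass from $n$ to $n+1$, join $v_n$ to the in-port of a new splitter with two
out-ports, and identify the two grounded vertices. Since $v_n$ is next to the
grounded vertex in the cyclic order, we get the required drawing. For (a), if
$u\ne u^*$, choose $v_n\in L_n$ different from the special value of the new
splitter; all outputs can then be prescribed. The two tuples that are feasible
with every input combine to give the new $\bar v$. For (b), let the special
value of the new splitter be the nonzero value chosen for $v_n$.
\end{proof}

\begin{lemma}[Switch]\label{lem:switch}
There is a flat gadget without grounded vertices, with in-ports $z,u,v$ and an
out-port $z'$, in this cyclic order, such that:
\begin{enumerate}
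\item[(a)] Given two-element sets $L\ni\bar u$ and $L'\ni\bar v$, there are
$z_0,z_0',\lambda\in\Gamma$ and a two-element set $X$ with the following
properties. The pair $(z,z')=(z_0,z_0')$ is feasible with $u=\bar u$ and some
$v\in L'$. For each $t\in X$, the pair $(z,z')=(z_0+t,\,z_0'+t+\lambda)$ is
feasible with $v=\bar v$ and some $u\in L$.
\item[(b)] Let $x\ne0$ and $\lambda\in\Gamma$, with $\lambda=0$ if $k=3$. There
are nonzero $g,g'$ and an assignment $h$ such that the following holds for
solutions with $u\in\set{0,g}$ and $v\in\set{0,g'}$. If $u=g$, then
$(z,z')=(0,g)$. If $v=g'$, then $(z,z')=(t,\,g+t+\lambda)$ with $t\in\set{0,x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lead $z$ through a 3-edge to the vertex $A$ of the 2-gate, whose other input
is~$u$. Let $v$ enter at $C$, and lead an ordinary edge $e$ from $C$ to the
out-port. This edge carries $z'=z+u+v$.

(a) Choose $z_0\notin Z$ in the list of the 3-edge. Choose $v\in L'$ so that
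$z_0':=z_0+\bar u+v$ differs from $h(e)$. This gives the first property. Next
fix $u\in L\setminus\set{u^*}$. At least two values $z$ in the list satisfy
$z+u+\bar v\ne h(e)$. Let $z_0+X$ consist of two such values, and put
$\lambda=z_0+u+\bar v-z_0'$.

(b) Choose $g\notin\set{0,x,-\lambda}$, which our assumptions allow, and put
$g'=g+\lambda$. Give the 3-edge the list $\set{0,x,g}$, let the gate exclude
$\set{x,g}\times\set g$, and put $h(e)=g+g'$. If $u=g$, then $z=0$, and the edge
$e$ forces $v=0$. Consequently, if $v=g'$ then $u=0$, and the edge $e$ forces
$z\ne g$.
\end{proof}

The remaining three lemmas are needed only to make the final graph planar.

\begin{lemma}\label{lem:rgate}
There is an $r$-gate for every $r\ge2$.
\end{lemma}

\begin{proof}
Take a splitter with $r$ out-ports and delete these ports. Let $Y_1,\dots,Y_r$
be their vertices, and let $Y_{r+1}$ be the grounded vertex, which now ceases to
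be grounded. Add the directed path $Y_1Y_2\dots Y_{r+1}$, an in-port $z$ at
$Y_1$ and an out-port at $Y_{r+1}$. The cyclic order in Lemma~\ref{lem:split}
makes this gadget flat. The edge $Y_iY_{i+1}$ carries $z+v_1+\dots+v_i$.

(a) If $u\ne u^*$, then for any $z$ we can choose $v_1,\dots,v_r$ one after
another to suit the edges of the path. If $u=u^*$, use $v=\bar v$. This fails
for at most $r$ values of $z$.

(b) Let $Z\subseteq\set{z_1,\dots,z_r}$. Apply Lemma~\ref{lem:split}(b) and put
$h(Y_iY_{i+1})=z_i+g_1+\dots+g_i$.
\end{proof}

\begin{lemma}[Relay]\label{lem:relay}
There is a flat gadget without grounded vertices whose ports are, in cyclic
order, in-ports $u,j$ and out-ports $v,j'$ (so that $j'=j+u-v$), such that:
\begin{enumerate}
\item[(a)] There is a \emph{critical pair} $(u^*,v^*)$ such that $(u,v,j)$ is
feasible for all $j$ whenever $(u,v)\ne(u^*,v^*)$.
\item[(b)] For every pair $(u^*,v^*)$, some $h$ makes $(u^*,v^*,j)$ infeasible
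for all $j$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\coordinate (U) at (0,0);       \coordinate (V) at (7,0);
\coordinate (A1) at (1.5,-0.8); \coordinate (A2) at (5.5,-0.8);
\coordinate (M1) at (3,0);      \coordinate (M2) at (4,0);
\coordinate (C) at (3.5,1.6);   \coordinate (D) at (3.5,-1.7);
\draw[fill=black!10] (U) -- (A1) -- (C) -- cycle;
\draw[fill=black!25] (M1) -- (A1) -- (C) -- cycle;
\draw[fill=black!25] (M2) -- (A2) -- (C) -- cycle;
\draw[fill=black!10] (V) -- (A2) -- (C) -- cycle;
\draw[->,ultra thick] (M1) -- node[below] {$m$} (M2);
\draw[->,shorten >=2pt] (D) -- (A1);
\draw[->,shorten >=2pt] (D) -- (A2);
\foreach \pt in {U,V,A1,A2,M1,M2,C,D} \fill (\pt) circle (2pt);
\draw[->,dashed,shorten >=2pt] (-1,0) node[left] {$u$} -- (U);
\draw[->,dashed] (V) -- (8,0) node[right] {$v$};
\draw[->,dashed,shorten >=2pt] (3.5,-2.5) node[below] {$j$} -- (D);
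\draw[->,dashed] (C) -- (3.5,2.4) node[above] {$j'$};
\node[above right] at (C) {$C$}; \node[below right] at (D) {$D$};
\end{tikzpicture}
\caption{A relay. Each shaded triangle stands for a $(k-1)$-gate.}
\label{fig:relay}
\end{figure}

\begin{proof}
We first build one half of Figure~\ref{fig:relay}. Take two $(k-1)$-gates.
Identify the vertices of their $z$-ports into a vertex $A$ and the vertices of
their out-ports into a vertex $C$. Replace the two $z$-ports by an ordinary edge
$e$ from a new vertex $D$ to $A$. Let $u$ enter the first gate, and reverse the
$u$-port of the second gate to get an out-port $v$. If $e$ carries $j$, then the
gates receive $(z,u)$ and $(j-z,-v)$, where $z$ can be chosen freely.

Denote the special values of the gates by $u^*$ and $-v^*$. If
$(u,v)\ne(u^*,v^*)$, then at most one gate restricts $z$, and it excludes at
most $k-1$ values. So every $j\ne h(e)$ is feasible. On the other hand, let
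$\abs\Gamma=k$ and let $(u^*,v^*)$ be given. Take $Z=\Gamma\setminus\set0$ in
both gates, and $h(e)=0$. Then $(u,v)=(u^*,v^*)$ forces $z=j-z=0$, which $e$
forbids.

Now take two halves. Connect the port $v$ of the first to the port $u$ of the
second by a wire, whose value we call $m$. Identify the two vertices $D$, where
$j$ enters, and the two vertices $C$, where $j'$ leaves.

(a) As $\abs\Gamma\ge3$, any $j$ can be split between the two edges leaving $D$
so as to avoid their forbidden values. Let $(u^*,m_1)$ and $(m_2,v^*)$ be the
exceptional pairs of the halves. If $u\ne u^*$, choose $m\ne m_2$. If
$v\ne v^*$, choose $m\ne m_1$.

(b) Give the wire a list $\set{m_1,m_2}$, and let the halves exclude
$(u^*,m_1)$ and $(m_2,v^*)$.
\end{proof}

\begin{lemma}[Crossover]\label{lem:cross}
There is a flat gadget whose ports are, in cyclic order, in-ports $u_1,u_2$ and
out-ports $v_1,v_2$, such that:
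\begin{enumerate}
\item[(a)] There are critical pairs $(u_1^*,v_1^*)$ and $(u_2^*,v_2^*)$ such
that the port values are feasible whenever $(u_i,v_i)\ne(u_i^*,v_i^*)$ for both
$i=1$ and $i=2$.
\item[(b)] For every $g\ne0$ there is $h$ such that, in every solution with all
four port values in $\set{0,g}$, the equality $u_i=g$ implies $v_i=g$ for
$i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a relay with $u=u_1$ and $v=v_1$. In place of each of its ports $j$ and
$j'$, attach a $(k-1)$-gate by the vertex of its $z$-port. Ground the vertices
of the out-ports of these two gates and delete those ports. Let $u_2$ enter the
first gate and let $v_2$ leave the second. The gates then receive $(-j,u_2)$ and
$(j+u_1-v_1,\,-v_2)$, where $j$ can be chosen freely.

(a) The first critical pair is that of the relay. The second is given by the
special values $u_2^*$ and $-v_2^*$ of the gates. If both pairs are avoided,
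then the relay allows every $j$, and the gates exclude at most $k-1$ values
of~$j$.

(b) Let the relay exclude $(g,0)$. This proves the claim for $i=1$ and gives
$u_1-v_1\in\set{0,-g}$. Let the first gate exclude
$(\Gamma\setminus\set0)\times\set g$, and let the second exclude
$\set{0,-g}\times\set0$. If $u_2=g$, then $j=0$, and hence $v_2\ne0$.
\end{proof}

\section{Assembling the graph}\label{sec:assembly}

We now prove Theorem~\ref{thm:switch}. The layout by variables, clauses and
crossovers is the usual one in planar reductions; see
Lichtenstein~\cite{Licht}.

\subsection*{Construction}

We start with the following flat gadgets, which we call \emph{blocks}. Their
in-ports are labelled by literals.
\begin{itemize}
\item The \emph{main block} is $H$ with each switch $s$ replaced by the gadget
of Lemma~\ref{lem:switch}. This gadget takes $z$ from the tail of $s$, delivers
$z'$ to its head, and has its ports $u,v$ in the outer face. Label $u$ by
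$\neg s$ and $v$ by $s$.
\item A \emph{clause block}, one for each clause of $\Phi$, is a vertex with an
ordinary edge to a grounded leaf. For each literal $\ell$ of the clause, this
vertex has an in-port labelled $\neg\ell$.
\item A \emph{variable block}, one for each variable $x$, consists of a splitter
for $x$ and a splitter for $\neg x$. Their in-ports are replaced by one
\emph{root wire} between them, so their inputs are $\rho$ and $-\rho$, where
$\rho$ is the value on this wire. The splitter for a literal has one out-port
for each in-port labelled by that literal. If there are fewer than two, it has
additional wires ending in grounded vertices.
\end{itemize}

Draw the blocks in disjoint discs. Connect each out-port to its in-port by a
curve outside the discs, called a \emph{cable}. We can do this with polynomially
many crossings, each between two different cables. Replace each crossing by a
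crossover, which we also regard as a block in its own disc. The cables are now
cut into segments, and the discs and segments form a plane graph $K$.

Put a relay on each segment, with $u$ and $v$ along the cable. Insert a wire
after each of these relays and after each out-port of each crossover. Every
cable thus becomes a sequence
\[
w_0,\ D_1,\ w_1,\ \dots,\ D_m,\ w_m .
\]
Here the $w_i$ are wires, $w_0$ belongs to a splitter, and each $D_i$ is a relay
or a crossover. Both $D_1$ and $D_m$ are relays.

Finally, put a new vertex, a \emph{hub}, in each face of $K$. Each grounded
vertex lies on the outer face of its block, so it can be reached from a face of
$K$; identify it with the hub of that face. For the relay on each segment,
identify the vertices of its ports $j$ and $j'$ with the hubs on the two sides
of the segment, and delete these ports. This gives a planar graph $G$, and the
construction takes polynomial time.

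We will use the following fact twice. Whatever amounts the switches of $H$ take
and deliver, they can be \emph{balanced}: there are values on the test edges
that make Kirchhoff's law hold at all vertices of $H$ that are not grounded.
Indeed, each surplus can be sent along test edges to a grounded vertex.

\begin{proof}[Proof of Theorem~\ref{thm:switch}(a)]
Let $\abs\Gamma\ge k$ and let $h$ be satisfied by no flow on $G$. Apply part (a)
of Lemmas~\ref{lem:split}, \ref{lem:relay} and~\ref{lem:cross}.

Consider a cable, and let $(u_i^*,v_i^*)$ be the critical pair of $D_i$ that
belongs to it. Lemma~\ref{lem:split} provides a two-element set $L(w_0)$ and a
\emph{default value} in it, namely the corresponding entry of $\bar v$. For
$i\ge1$, let $L(w_i)$ consist of two values from the list of $w_i$, and fix a
default value in $L(w_i)\setminus\set{v_i^*}$. There are two ways to fill the
cable that avoid all its critical pairs.
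\begin{itemize}
\item \emph{Default filling:} every wire gets its default value. The splitter
permits this with any input.
\item \emph{Free filling:} $w_m$ gets any prescribed value in $L(w_m)$, and
$w_{i-1}$ gets a value in $L(w_{i-1})\setminus\set{u_i^*}$ for $1\le i\le m$. If
the input of the splitter is not special, it permits this independently on all
its cables.
\end{itemize}

For each switch $s$, apply Lemma~\ref{lem:switch}(a) with the sets and default
values of the last wires of its two cables. We obtain $z_0(s)$, $z_0'(s)$,
$\lambda(s)$ and $X_s$. Let $\varphi_0$ balance the amounts $(z_0(s),z_0'(s))$,
and put $d=h-\varphi_0$ on the test edges. This defines a setting.

Suppose that an admissible set $O$ has an $O$-flow $\psi$, and take a satisfying
assignment of $\Phi$ that witnesses admissibility. We construct a flow on $G$
satisfying~$h$.

On each root wire, choose a value for which the input of the splitter of the
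false literal is not special. Fill the cables of true literals by default. The
cables of false literals can be filled freely. Each clause contains a true
literal, so its block receives a free cable, and we use it to avoid the
forbidden value on the edge of the block.

If $s\notin O$, then the port $u$ of $s$ has its default value and the port $v$
is free, so we can obtain $(z,z')=(z_0(s),z_0'(s))$. If $s\in O$, the roles are
reversed, and we can obtain
\[
(z,z')=\bigl(z_0(s)+\psi(s),\ z_0'(s)+\psi(s)+\lambda(s)\bigr).
\]
Give the test edges the values $\varphi_0+\psi$. They avoid $h$, and Kirchhoff's
law holds at all vertices of $H$ that are not grounded.

No critical pair occurs, so all crossovers and relays have solutions. We now
have values that avoid $h$ on all edges of $G$ and obey Kirchhoff's law
everywhere except possibly at the hubs. The surpluses at the hubs therefore sum
to zero. By Lemma~\ref{lem:relay}(a), we may change the amount $j$ through the
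relay of any segment arbitrarily, keeping $u$ and $v$. The hubs and these relays
form the dual of $K$, which is connected. So we can cancel all surpluses along a
spanning tree of the dual. The result is a flow satisfying $h$, a contradiction.

If $\abs\Gamma>k$, each root wire has at least three values in its list, so we
can avoid the special values of both splitters. Then all cables can be filled
freely, and the argument works for any truth assignment, whether or not it
satisfies $\Phi$. Hence every set of switches is blocked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}(b)]
Take a setting as in the statement, with $X_s=\set{0,x_s}$, and fix a nonzero
$g\in\Gamma$. We define $h$ using part (b) of the lemmas.
\begin{itemize}
\item For each switch $s$, apply Lemma~\ref{lem:switch} to $x_s$ and
$\lambda(s)$, obtaining $g_s$ and $g_s'$. The wires entering its ports $u$ and
$v$ get the lists $\set{0,g_s}$ and $\set{0,g_s'}$. All other wires of cables
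get the list $\set{0,g}$.
\item The relay on each segment excludes the pair $(g,0)$, and each crossover is
set as in Lemma~\ref{lem:cross}. Thus, if the first wire of a cable carries $g$,
then all its wires carry nonzero values.
\item Each root wire gets the list $\set{0,g}$. The splitters with inputs $\rho$
and $-\rho$ are set as in Lemma~\ref{lem:split} with all $g_i=g$, and with
$u^*=0$ and $u^*=-g$, respectively.
\item The edge of a clause with $n$ literals gets the forbidden value $ng$.
\item Let $\varphi_0$ balance the amounts $(z,z')=(0,g_s)$ at the switches. On
the test edges put $h=d+\varphi_0$.
\end{itemize}

Suppose that a flow $\varphi$ satisfies $h$. In each variable block, exactly one
splitter receives its value $u^*$; declare its literal true. Then every cable of
a true literal ends with a nonzero value. If all $n$ literals of a clause were
false, its $n$ cables would all deliver $g$, and its edge would carry $ng$.
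Hence this assignment satisfies $\Phi$, and the set $O$ of true switches is
admissible.

By Lemma~\ref{lem:switch}(b), we have $(z,z')=(0,g_s)$ for $s\notin O$, and
$(z,z')=(t_s,\,g_s+t_s+\lambda(s))$ with $t_s\in X_s$ for $s\in O$. Put
$\psi(s)=t_s$ for $s\in O$, $\psi(s)=0$ for the other switches, and
$\psi=\varphi-\varphi_0$ on the test edges. Then $\psi$ is an $O$-flow, although
$O$ is blocked. So no flow satisfies $h$.
\end{proof}

\section{Conclusions and open problems}

By Corollary~\ref{cor} and the example of cycles, the class of
$\Gamma$-connected planar graphs determines $\Gamma$ up to isomorphism. By plane
duality~\cite{JLPT}, Corollary~\ref{cor} and Theorem~\ref{thm:hard} also hold
for group colorability of planar graphs, with parallel edges allowed.

Our graphs are far larger than those of~\cite{HMS}, and we made no attempt to
reduce their size. How many edges are needed to separate two given groups of
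order $k$?

We have shown that $\Gamma$-connectivity can imply $\Gamma'$-connectivity only
if $\Gamma\cong\Gamma'$ or $\abs\Gamma<\abs{\Gamma'}$. We do not determine which
pairs of the second kind give an implication. Langhede and Thomassen~\cite{LT}
proved that it holds when $\abs{\Gamma'}>8\abs\Gamma^3$, and that it can fail
when $\abs{\Gamma'}=(2-o(1))\abs\Gamma$. Our gadgets do not help here, since
part (b) of each lemma needs the order of the group to be exactly $k$.

\end{document}
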